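\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\NE}{\overline{\mathrm{NE}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\title{Extremal Rays of Log-Conformal Pairs}
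\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\Delta)$ be a projective simple normal crossing pair of dimension
$n\ge3$ whose logarithmic tangent bundle has a nondegenerate conformal
structure. Corr\^ea and Massarenti state that, when $K_X+\Delta$ is not nef,
the pair is a quadric, is $\PP^n$ with a hyperplane, or has an elementary
contraction of fiber type of a specified form. In this generality the statement
is false: the blow-up of an abelian variety at a point, with the exceptional
divisor as boundary, is a counterexample in every dimension. We give a short
proof of the corrected theorem. Every $(K_X+\Delta)$-negative elementary
contraction either has one of the three stated forms or is birational with
exceptional locus inside $\Delta$. This proves the original conclusion for
exactly those pairs for which it is true. The proof rests on one bend-and-break
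count, the conformal Cartan connection, and the theorems of Wahl and
Kobayashi--Ochiai.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A holomorphic conformal structure severely restricts the rational curves on a
complex manifold. Kobayashi and Ochiai \cite{KO82} studied these structures by
comparison with the quadric $Q^n$, and Ye \cite{Ye94} proved that in dimension
at least three the quadric is the only projective conformal manifold whose
canonical class is not nef. Hwang and Mok \cite{HM97} extended this rigidity to
irreducible reductive $G$-structures on uniruled manifolds. Biswas and McKay
\cite{BM16} then treated arbitrary holomorphic Cartan geometries, starting from
the observation that all their rational curves are free.

Conformal tensors with poles along a boundary were considered on surfaces by
Kobayashi and Naruki \cite{KN88}. In higher dimension, Langer \cite{Langer24}
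analyzed the Mori contractions of logarithmic contact pairs, and Corr\^ea and
Massarenti \cite{CM26} took up the conformal counterpart. Their main theorem
\cite[Theorems~1.1 and~4.10]{CM26} asserts that a log-conformal pair with
$K_X+\Delta$ not nef satisfies one of the alternatives (1)--(3) below, for some
negative extremal ray.

\emph{That assertion is false as stated.} Proposition~\ref{prop:counter} gives
a counterexample, with smooth irreducible boundary, for every $n\ge3$. The gap
is in the use of \cite[Proposition~2.30]{CM26}. That proposition requires a
minimal curve with a point outside $\Delta$, and it is applied to an arbitrary
negative ray, all of whose curves may lie in $\Delta$. We prove that this is
the only thing that can go wrong. Projective bundles are taken in Grothendieck's
sense.

\begin{theorem}\label{thm:main}
Let $(N,g)$ be a log-conformal structure on a smooth complex projective simple
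normal crossing pair $(X,\Delta)$ of dimension $n\ge3$. Let $R$ be any
$(K_X+\Delta)$-negative extremal ray, with contraction $\phi:X\to Y$. Then
exactly one of the following holds.
\begin{enumerate}
\item $X\simeq Q^n$ and $\Delta=\varnothing$.
\item $(X,\Delta)\simeq(\PP^n,H)$, with $H$ a hyperplane.
\item $n=2m$, $\Delta\ne\varnothing$, and $R$ is spanned by a rational curve
$C$ with $N\cdot C=1$, necessarily of minimal degree in $R$. Moreover one of
the following holds.
\begin{enumerate}
\item $\dim Y=m-s+1$, where $s=\Delta\cdot C$ and $1\le s\le m$. Over a dense
open set $Y^\circ\subset Y$, the pair restricts to a $\PP^{m+s-1}$-bundle
$X^\circ$ with a sum $\Delta^\circ$ of $s$ relative hyperplanes. On each fiber
the hyperplanes are in general position and $N$ restricts to $\OO(1)$.

If $s=1$, then $T_{X^\circ/Y^\circ}(-\log\Delta^\circ)$ is maximally isotropic,
and there are a line bundle $L$ on $Y^\circ$ and an exact sequence
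\[
0\to\OO_{Y^\circ}\to V\to T_{Y^\circ}\otimes L^{-1}\to0
\]
with $(X^\circ,\Delta^\circ)\simeq(\PP(V),\PP(T_{Y^\circ}\otimes L^{-1}))$ and
$N|_{X^\circ}\simeq\OO_{\PP(V)}(1)\otimes\phi^*L$.
\item $Y$ is a point, $\rho(X)=1$, and $-(K_X+\Delta)\equiv mN$ is ample.
\end{enumerate}
\item $\phi$ is birational and its exceptional locus is contained in $\Delta$.
\end{enumerate}
\end{theorem}

In cases (1)--(3) the contracted curves cover $X$. The theorem therefore
determines the exact range of the original statement.

\begin{corollary}\label{cor:exact}
The conclusion of \cite[Theorem~4.10]{CM26} holds for a log-conformal pair
$(X,\Delta)$ if and only if some $(K_X+\Delta)$-negative extremal ray contains
the class of a curve not contained in $\Delta$.
\end{corollary}

The argument of \cite{CM26}, the only earlier one we know, first replaces a
minimal curve by an $\A^1$-curve. It then distinguishes four cases, according
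to the conformal degree and the number of boundary points. It uses Langer's
normal form, locus estimates and logarithmic Wahl theorem, the characterization
of $\PP^n$ in \cite{CMSB02,Keb02}, the Ionescu--Wi\'sniewski inequality, Ye's
formulas on the bundle of null directions, and Ye's theorem. We use none of
these, and no result of \cite{CM26}. Rational curves are deformed only to show
that $\phi$ is of fiber type, and one count does this for every degree and every
positive number of boundary points. After that, the classical theorem of Wahl
settles the case $\dim Y>0$. When $Y$ is a point and $\Delta\neq\varnothing$,
the boundary itself supplies the polarization needed for the Kobayashi--Ochiai
criterion. The case $\Delta=\varnothing$, which is Ye's theorem, is proved along
the way.

Several ideas are borrowed. Lemma~\ref{lem:cartan} and its proof are due to
Biswas and McKay \cite{BM16}, following \cite{HM97}. Deformation with prescribed
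boundary intersection is the technique of Keel and McKernan \cite{KMc99} and of
Langer \cite{Langer24}. Our count is a direct version of the one in
\cite[Lemma~4.2]{CM26}, where self-duality is used in the same way. The
construction of an ample subsheaf of the tangent bundle of a fiber is taken from
\cite[Theorem~4.6]{CM26}. Birational contractions were already found in the
logarithmic contact setting in \cite{Langer24}. The second theorem of
\cite{CM26}, on the case $K_X+\Delta\equiv0$, is not discussed here.

Section~\ref{sec:setup} contains the definitions, the counterexample, and the
classical results that we quote. Section~\ref{sec:curves} shows that a ray with
a curve outside the boundary is of fiber type. Section~\ref{sec:class} completes
the proof of Theorem~\ref{thm:main}. Section~\ref{sec:boundary}, which is not
needed for that proof, gives more information on case (4).

\section{Log-conformal pairs, a counterexample and classical tools}
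\label{sec:setup}

Throughout, $X$ is a smooth complex projective variety of dimension $n\ge3$,
$\Delta=\sum\Delta_i$ is a reduced simple normal crossing divisor, and
$E:=T_X(-\log\Delta)$.

\begin{definition}
A \emph{log-conformal structure} on $(X,\Delta)$ consists of a line bundle $N$
and a symmetric form $g:\Sym^2E\to N$ that is nondegenerate at every point.
\end{definition}

Thus $E\simeq E^\vee\otimes N$, and taking determinants gives
\begin{equation}\label{eq:det}
-(K_X+\Delta)\equiv\tfrac n2\,N.
\end{equation}

\begin{proposition}\label{prop:counter}
Let $\mu:X\to A$ be the blow-up at the origin of an abelian variety of dimension
$n\ge3$, and let $\Delta$ be the exceptional divisor. Then $(X,\Delta)$ has a
log-conformal structure, and $K_X+\Delta$ is not nef. None of the alternatives
\textup{(1)--(3)} of Theorem~\ref{thm:main} holds, for any extremal ray.
\end{proposition}

\begin{proof}
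Let $y_1,\dots,y_n$ be local coordinates at the origin. In the chart $y_1=x$,
$y_j=xu_j$ $(j\ge2)$, the bundle $E$ has the frame
$x\partial_x,\partial_{u_2},\dots,\partial_{u_n}$, and
\[
d\mu(x\partial_x)=x\Bigl(\partial_{y_1}+\sum_{j\ge2}u_j\partial_{y_j}\Bigr),
\qquad
d\mu(\partial_{u_j})=x\,\partial_{y_j}.
\]
The other charts are alike. Hence $d\mu$ identifies $E$ with
$\mu^*T_A\otimes\OO_X(-\Delta)\simeq\OO_X(-\Delta)^{\oplus n}$. The sum of $n$
squares is a nondegenerate form on this bundle, with values in
$N=\OO_X(-2\Delta)$.

The divisor $K_X+\Delta=n\Delta$ has degree $-n$ on a line in
$\Delta\simeq\PP^{n-1}$, so it is not nef. The variety $X$ has nonzero
holomorphic $1$-forms, so it is neither $Q^n$ nor $\PP^n$. Finally, $N$ has even
degree on every curve, which rules out (3).
\end{proof}

The proof of Theorem~\ref{thm:main} relies on the following standard results.

\smallskip
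\noindent\textbf{(A) Contractions} \cite[Theorem~3.7]{KM98},
\cite[Theorem~1]{Kaw91}, applied to the klt pair $(X,(1-\varepsilon)\Delta)$.
If $K_X+\Delta$ is not nef, there is a $(K_X+\Delta)$-negative extremal ray.
Each such ray $R$ has a contraction $\phi:X\to Y$, with connected fibers and $Y$
normal and projective, which contracts exactly the curves with class in $R$.
The divisor $-(K_X+\Delta)$ is $\phi$-ample, and $\rho(X)=\rho(Y)+1$. The locus
$\Exc(\phi)$ where $\phi$ is not a local isomorphism is covered by contracted
rational curves.

\smallskip
\noindent\textbf{(B) Deformations} \cite[Chapters~2--4]{Deb01}. Let $Z$ be a
projective manifold and $f:\PP^1\to Z$ a nonconstant map.
\begin{itemize}
\item Each component of $\Hom(\PP^1,Z)$ through $f$ has dimension at least
$\dim Z-\deg f^*K_Z$.
\item If $f^*T_Z$ is globally generated, the deformations of $f$ cover a dense
subset of $Z$.
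\item (Bend-and-break.) Suppose $f$ lies in a two-dimensional family of maps
with fixed values at $0$ and $\infty$. Then $f_*[\PP^1]$ is numerically
equivalent to a reducible or nonreduced effective cycle of rational curves
passing through $f(0)$.
\end{itemize}

\smallskip
\noindent\textbf{(C) Fano manifolds} \cite[Chapters~3--5]{Deb01}. A Fano
manifold $Z$ is simply connected and contains a rational curve $C$ with
$-K_Z\cdot C\le\dim Z+1$. A general point of $Z$ lies in the image of a map
$f:\PP^1\to Z$ with $f^*T_Z$ ample.

\smallskip
\noindent\textbf{(D) Projective space.} Let $L$ be an ample line bundle on a
projective manifold $Z$ of dimension $k\ge2$. Then
$(Z,L)\simeq(\PP^k,\OO(1))$ if $-K_Z\equiv(k+1)L$ (Kobayashi--Ochiai
\cite{KO73}), or if there is a nonzero map $L\to T_Z$ (Wahl \cite{Wahl83}).

\smallskip
\noindent\textbf{(E) The Cartan connection} \cite[Chapters~5 and~7]{Sharpe97},
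\cite{KO82}, \cite[Section~2]{BM16}. A holomorphic conformal structure on a
manifold $M$ of dimension $n\ge3$ determines Cartan's normal connection, modeled
on $Q^n$ with the group $\mathrm{PO}(n+2,\C)$. The construction is local and is
the same as in the real case. We need two of its properties.
\begin{itemize}
\item The adjoint bundle $\cA$ has a holomorphic connection, and $T_M$ is a
quotient of $\cA$.
\item If the curvature $\kappa\in H^0(M,\Omega_M^2\otimes\cA)$ vanishes and $M$
is simply connected, there is a locally biholomorphic developing map $M\to Q^n$.
\end{itemize}

\section{Rational curves outside the boundary}\label{sec:curves}

From now on we fix a log-conformal structure $(N,g)$ and a
$(K_X+\Delta)$-negative extremal ray $R$, with contraction $\phi:X\to Y$. By
\eqref{eq:det} and (A), the line bundle $N$ is $\phi$-ample.

\begin{lemma}\label{lem:cartan}
\textup{(i)} For every $f:\PP^1\to X\setminus\Delta$, the bundle $f^*T_X$ is
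globally generated.

\textup{(ii)} If $\Delta=\varnothing$ and $X$ is Fano, then $X\simeq Q^n$.
\end{lemma}

\begin{proof}
Apply (E) to $M=X\setminus\Delta$. A holomorphic connection on $\PP^1$ is flat
and has no monodromy, so $f^*\cA$ is trivial for every $f:\PP^1\to M$. Its
quotient $f^*T_X$ is therefore globally generated.

In (ii), use (C) to choose $f$ through a general point with $f^*T_X$ ample. Then
$f^*(\Omega^2_X\otimes\cA)$ is a sum of negative line bundles, so $\kappa$
vanishes at that point. Hence $\kappa=0$. Since $X$ is simply connected and
compact, the developing map exists and is a covering of $Q^n$. As $Q^n$ is
simply connected, it is an isomorphism.
\end{proof}

\begin{proposition}\label{prop:fiber}
If $\Exc(\phi)\not\subset\Delta$, then $\dim Y<n$.
\end{proposition}

\begin{proof}
By (A), some contracted rational curve is not contained in $\Delta$. Among all
such curves choose $C$ with $d:=N\cdot C\ge1$ minimal, and let $f:\PP^1\to X$ be
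its normalization. All deformations of $f$ are contracted by $\phi$, so it is
enough to show that they cover a dense subset of $X$. If
$C\cap\Delta=\varnothing$, this follows from Lemma~\ref{lem:cartan}(i) and (B).
Assume then that $B:=f^*\Delta$ is nonzero, and choose the coordinate on $\PP^1$
so that $0$ and $\infty$ are not in $B$.

\smallskip
\noindent\emph{Step 1: deformations that fix the boundary intersection.}
Consider the maps $h$ such that, for each $i$, the equation of $\Delta_i$ pulls
back to a section vanishing on the divisor $f^*\Delta_i$. This locus is locally
cut out in $\Hom(\PP^1,X)$ by $\deg B=\Delta\cdot C$ equations. Take an
irreducible component through $f$, with its reduced structure, and remove the
maps with image in $\Delta$. By (B) and \eqref{eq:det}, the resulting variety
$W$ satisfies
\begin{equation}\label{eq:dim}
\dim W\ge n-(K_X+\Delta)\cdot C=n+\tfrac{nd}2.
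\end{equation}
Comparing degrees, we get $h^*\Delta_i=f^*\Delta_i$ for every $h\in W$. Let
$x_i$ be a local equation of $\Delta_i$. A first-order deformation
$\sigma\in H^0(h^*T_X)$ preserves the $i$th condition exactly when
$dx_i(\sigma)$ is divisible by $x_i\circ h$, that is, when $(dx_i/x_i)(\sigma)$
is regular. Hence $T_hW\subset H^0(\PP^1,h^*E)$.

\smallskip
\noindent\emph{Step 2: the map $e:W\to X\times X$,
$h\mapsto(h(0),h(\infty))$, has finite fibers.}
Suppose that a fiber contains a curve $S$. Consider the maps
$t\mapsto h(\lambda t)$, with $h\in S$ and $\lambda\in\C^*$. They all have the
same values at $0$ and $\infty$. They form a two-dimensional family, because the
pull-back $\lambda^{-1}B$ of $\Delta$ determines $\lambda$ up to finitely many
choices. By bend-and-break, $C$ is numerically equivalent to a reducible or
nonreduced cycle of rational curves through the point $h(0)\notin\Delta$. All
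its components are contracted by $\phi$, and so have positive $N$-degree. A
component through $h(0)$ thus has degree less than $d$ and is not contained in
$\Delta$. This contradicts the choice of $C$.

\smallskip
\noindent\emph{Step 3: the count.}
Let $h\in W$ be general. Then $W$ is smooth at $h$ and, by Step~2, the
differential of $e$ at $h$ is injective. Write $h^*E=\bigoplus_{j=1}^n\OO(a_j)$,
and let $r$ be the number of positive $a_j$. We claim that
\[
r\le \tfrac{nd}2.
\]
This is trivial for $d\ge2$. For $d=1$, the isomorphism
$h^*E\simeq h^*E^\vee\otimes\OO(1)$ shows that $a\mapsto1-a$ permutes the $a_j$.
This involution exchanges the positive and the nonpositive integers, so $r=n/2$.

A section $\sigma\in T_hW$ with $\sigma(0)=0$ lies in the sum of the positive
summands, and it is determined by $\sigma(\infty)$. Such sections therefore form
a space of dimension at most $r$. By \eqref{eq:dim}, the evaluation $W\to X$ at
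$0$ has rank at least $n+\frac{nd}2-r\ge n$ at $h$. Hence it is dominant.
\end{proof}

\section{The classification}\label{sec:class}

\subsection*{The case $0<\dim Y<n$}

\begin{proposition}\label{prop:base}
If $0<\dim Y<n$, then alternative \textup{(3a)} of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
Put $b:=\dim Y$ and $k:=n-b$. Choose a smooth dense open set $Y^\circ\subset Y$
over which $X$ and all intersections of components of $\Delta$ are smooth. On
$X^\circ:=\phi^{-1}(Y^\circ)$ there is an exact sequence of vector bundles
\[
0\to P\to E\to\phi^*T_{Y^\circ}\to0,
\qquad P:=T_{X^\circ/Y^\circ}(-\log\Delta^\circ).
\]
The form $g$ identifies the orthogonal bundle $P^\perp\subset E$ with
$\phi^*\Omega^1_{Y^\circ}\otimes N$.

Let $F$ be any fiber over $Y^\circ$, and put $D:=\Delta|_F$. Then
$P^\perp|_F\simeq N|_F^{\oplus b}$ with $N|_F$ ample, so its map to
$\phi^*T_{Y^\circ}|_F\simeq\OO_F^{\oplus b}$ is zero. Consequently
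\begin{equation}\label{eq:perp}
N|_F^{\oplus b}\simeq P^\perp|_F\subset P|_F=T_F(-\log D)\subset T_F.
\end{equation}
In particular $1\le b\le k$, and $k\ge2$ because $b+k\ge3$. Wahl's theorem gives
$(F,N|_F)\simeq(\PP^k,\OO(1))$. Let $C$ be a line in $F$ and put
$s:=\Delta\cdot C$. Then $N\cdot C=1$, and \eqref{eq:det} reads $k+1-s=n/2$.
Thus
\[
n=2m,\qquad k=m+s-1,\qquad b=m-s+1,
\]
and the inequalities $1\le b\le k$ become $1\le s\le m$.

By \eqref{eq:perp}, some nonzero section of $T_{\PP^k}(-1)$ is tangent to $D$.
By the Euler sequence, it is $\partial/\partial z_0$ in suitable homogeneous
coordinates. Let $p$ be the equation of a nonempty $\Delta_i|_F$. Tangency means
that $p$ divides $\partial p/\partial z_0$, so $\partial p/\partial z_0=0$. Then
$\Delta_i|_F$ is a cone. It is also smooth, so it is a hyperplane. Hence $D$ is
a sum of $s$ hyperplanes, one for each component of $\Delta^\circ$. They are in
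general position because $D$ has normal crossings. By cohomology and base change,
$\phi_*N$ is locally free on $Y^\circ$ and $X^\circ\simeq\PP(\phi_*N)$. The
components of $\Delta^\circ$ are relative hyperplanes in this bundle.

Finally, let $s=1$. Then $b=k=m$, so $P^\perp=P$ and $P$ is maximally isotropic.
Put $V:=\phi_*\OO(\Delta^\circ)$, so that $X^\circ\simeq\PP(V)$ and
$\Delta^\circ\simeq\PP(V/\OO_{Y^\circ})$. Write
$N|_{X^\circ}\simeq\OO(\Delta^\circ)\otimes\phi^*L$. The relative differential is
a map
\[
\OO(\Delta^\circ)\longrightarrow P^\vee(\Delta^\circ)
=(P^\perp)^\vee(\Delta^\circ)\simeq\phi^*(T_{Y^\circ}\otimes L^{-1}),
\]
and it pushes forward to an $\OO_{Y^\circ}$-linear map
$V\to T_{Y^\circ}\otimes L^{-1}$. On each fiber, this map sends an affine-linear
function on $F\setminus D\simeq\A^m$ to its differential. Its kernel consists of
the constants, and it is surjective by a comparison of ranks. This is the
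required exact sequence.
\end{proof}

\subsection*{The case $\dim Y=0$}

\begin{proposition}\label{prop:point}
If $Y$ is a point, then one of the alternatives \textup{(1)}, \textup{(2)},
\textup{(3b)} holds.
\end{proposition}

\begin{proof}
Here $\rho(X)=1$ and $N$ is ample, so $-K_X\equiv\frac n2N+\Delta$ is ample. If
$\Delta=\varnothing$, then Lemma~\ref{lem:cartan}(ii) gives (1). Otherwise
$\Delta$ is ample, and (C) provides a rational curve $C$ with
\[
\tfrac n2\,N\cdot C+\Delta\cdot C\le n+1,
\qquad N\cdot C\ge1,\qquad \Delta\cdot C\ge1.
\]
If $N\cdot C=1$, then $n/2=-(K_X+\Delta)\cdot C$ is an integer, and (3b) holds.
The only other possibility is $N\cdot C=2$ and $\Delta\cdot C=1$. Then
$-K_X\equiv(n+1)\Delta$, and the Kobayashi--Ochiai criterion gives
$(X,\OO_X(\Delta))\simeq(\PP^n,\OO(1))$, which is (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Exc(\phi)\subset\Delta$, then $\phi$ is birational and (4) holds. Otherwise
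$\dim Y<n$ by Proposition~\ref{prop:fiber}, and Propositions~\ref{prop:base}
and~\ref{prop:point} give (1), (2) or (3).

In these three cases $\dim Y<n$, which excludes (4). In cases (1) and (2),
formula \eqref{eq:det} shows that $N$ is twice the hyperplane class, which
excludes (3).
\end{proof}

\section{Contractions inside the boundary}\label{sec:boundary}

The variety of Proposition~\ref{prop:counter} is not uniruled. The next example
shows that case (4) cannot be removed by assuming that $X$ is rational and that
$K_X+\Delta$ is not pseudoeffective.

\begin{example}
Let $m\ge2$. On $\PP^m\times\PP^m$, take as boundary the pull-backs of the $m+1$
coordinate hyperplanes of the first factor and of one hyperplane of the second.
The logarithmic tangent bundle is $\OO^{\oplus m}\oplus\OO(0,1)^{\oplus m}$, and
the pairing of the two summands is a log-conformal structure with values in
$\OO(0,1)$. Choose a boundary component $D_1$ coming from the first factor, and
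let $D_2$ be the one coming from the second. Let $X$ be the blow-up along
$D_1\cap D_2$, and let $\Delta$ be the reduced total transform of the boundary.
Under the blow-up of a stratum, the logarithmic tangent bundle is simply pulled
back. So $(X,\Delta)$ is log-conformal.

Let $h_1,h_2$ be the two hyperplane classes and $G$ the exceptional divisor. The
classes $h_1$, $h_2$, $h_1+h_2-G$ are base point free and form a basis of
$N^1(X)$. The dual basis consists of classes of curves
$\gamma_1,\gamma_2,\gamma_3$. Here $\gamma_i$, for $i=1,2$, is the strict
transform of a line in the $i$th factor that meets the center in one point, and
$\gamma_3$ is a fiber of $G\to D_1\cap D_2$. These curves therefore span
$\NE(X)$. Since $K_X+\Delta\equiv-mh_2$, the only negative extremal ray is that
of $\gamma_2$. The strict transform of $D_1$ has class $h_1-G$, of degree $-1$
on $\gamma_2$, so it contains every curve of this ray. Thus only case (4)
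occurs, although $N\cdot\gamma_2=1$.
\end{example}

In odd dimension, the exceptional locus in case (4) is always like the one in
Proposition~\ref{prop:counter}.

\begin{proposition}
Suppose that $n$ is odd and that case \textup{(4)} holds. Then $\Exc(\phi)$ is a
connected component of $\Delta$, it is isomorphic to $\PP^{n-1}$, and it is
contracted to a point.
\end{proposition}

\begin{proof}
The divisor $L:=-(K_X+\Delta)-\frac{n-1}2N\equiv\frac12N$ is integral and
$\phi$-ample. Let $C$ be a contracted rational curve of minimal degree, and let
$Z$ be the smallest closed stratum of $\Delta$ containing it. Put
$k:=\dim Z\le n-1$, and let $\Delta_Z$ be the boundary induced on $Z$. Then
$C\not\subset\Delta_Z$, and $-(K_Z+\Delta_Z)\equiv nL|_Z$ by adjunction.

Let $W$ be a component of $\Hom(\PP^1,Z)$ through the normalization of $C$. By
bend-and-break and the minimality of $C$, the fibers of the two-point evaluation
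$W\to Z\times Z$ have dimension at most one. Hence
\[
2k+1\ge\dim W\ge k+nL\cdot C+\Delta_Z\cdot C\ge k+n\ge2k+1.
\]
It follows that $k=n-1$, that $\Delta_Z\cdot C=0$, and that the evaluation is
dominant. So $\phi(Z)$ is a point, and every curve in $Z$ has class in $R$.
Therefore $\Delta_Z\equiv0$, which forces $\Delta_Z=\varnothing$. Now
$-K_Z\equiv nL|_Z$, and (D) gives $Z\simeq\PP^{n-1}$. Finally, $Z$ is a
$\phi$-exceptional divisor, so $Z\cdot R<0$ by the negativity lemma
\cite[Lemma~3.39]{KM98}. Hence every contracted curve lies in $Z$.
\end{proof}

\begin{thebibliography}{CMSB02}

\bibitem[BM16]{BM16}
I.~Biswas and B.~McKay, \emph{Holomorphic Cartan geometries and rational
curves}, Complex Manifolds \textbf{3} (2016), 145--168; arXiv:1005.1472.

\bibitem[CMSB02]{CMSB02}
K.~Cho, Y.~Miyaoka, and N.~I. Shepherd-Barron, \emph{Characterizations of
projective space and applications to complex symplectic manifolds}, Adv. Stud.
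Pure Math. \textbf{35} (2002), 1--88.

\bibitem[CM26]{CM26}
M.~Corr\^ea and A.~Massarenti, \emph{Log-conformal projective manifolds},
arXiv:2604.16215 (2026).

\bibitem[Deb01]{Deb01}
O.~Debarre, \emph{Higher-dimensional algebraic geometry}, Universitext,
Springer, 2001.

\bibitem[HM97]{HM97}
J.-M. Hwang and N.~Mok, \emph{Uniruled projective manifolds with irreducible
reductive $G$-structures}, J. Reine Angew. Math. \textbf{490} (1997), 55--64.

\bibitem[Kaw91]{Kaw91}
Y.~Kawamata, \emph{On the length of an extremal rational curve}, Invent. Math.
\textbf{105} (1991), 609--611.

\bibitem[Keb02]{Keb02}
S.~Kebekus, \emph{Characterizing the projective space after Cho, Miyaoka, Mori
and Shepherd-Barron}, Complex geometry (G\"ottingen, 2000), Springer, 2002,
147--155.

\bibitem[KMc99]{KMc99}
S.~Keel and J.~McKernan, \emph{Rational curves on quasi-projective surfaces},
Mem. Amer. Math. Soc. \textbf{140} (1999), no.~669.

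\bibitem[KN88]{KN88}
R.~Kobayashi and I.~Naruki, \emph{Holomorphic conformal structures and
uniformization of complex surfaces}, Math. Ann. \textbf{279} (1988), 485--500.

\bibitem[KO73]{KO73}
S.~Kobayashi and T.~Ochiai, \emph{Characterizations of complex projective spaces
and hyperquadrics}, J. Math. Kyoto Univ. \textbf{13} (1973), 31--47.

\bibitem[KO82]{KO82}
S.~Kobayashi and T.~Ochiai, \emph{Holomorphic structures modeled after
hyperquadrics}, T\^ohoku Math. J. \textbf{34} (1982), 587--629.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem[Lan24]{Langer24}
A.~Langer, \emph{Projective contact log varieties}, arXiv:2404.01178 (2024).

\bibitem[Sha97]{Sharpe97}
R.~W. Sharpe, \emph{Differential geometry: Cartan's generalization of Klein's
Erlangen program}, Grad. Texts in Math. 166, Springer, 1997.

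\bibitem[Wah83]{Wahl83}
J.~Wahl, \emph{A cohomological characterization of $\PP^n$}, Invent. Math.
\textbf{72} (1983), 315--322.

\bibitem[Ye94]{Ye94}
Y.-G. Ye, \emph{Extremal rays and null geodesics on a complex conformal
manifold}, Internat. J. Math. \textbf{5} (1994), 141--168.

\end{thebibliography}

\end{document}
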